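\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\eps{\varepsilon}
\renewcommand\Pr{\mathbb P}

\begin{document}
\title{Covering by translates of a random set: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Janson and Riordan proved that a typical $k$-element subset of a
group of order $n$ covers the group with nearly the worst possible efficiency
when $n$ is moderately larger than $k$, and with nearly the best possible
efficiency when the group is cyclic and $n$ is very large. We give short
proofs of both statements from first principles. In the first, a one-paragraph
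induction takes the place of Janson's inequality. In the second, an exchange
argument takes the place of all the Fourier analysis and number theory. Both
proofs give more than the original statements; in particular, the second
applies as soon as $n^{1/k}/k\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

The problem of covering a group by few translates of an arbitrary set has its
roots in additive number theory. Lorentz~\cite{Lorentz} considered it for
infinite sets of integers and Newman~\cite{Newman} for finite ones, and
Schmidt~\cite{Schmidt} related it to the linear equations that the set
satisfies. Bollob\'as, Janson and Riordan~\cite{BJR} placed these results in a
common framework and studied the behaviour of a typical subset of a finite
group.

For a non-empty subset $S$ of a finite group $G$, the \emph{covering number}
and the \emph{covering multiplicity} are
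\[
 \tau(S,G):=\min\{|T|:TS=G\},
 \qquad
 \kappa(S,G):=\frac{\tau(S,G)\,|S|}{|G|},
\]
and the \emph{efficiency} of $S$ is $1/\kappa(S,G)$. Throughout, $n=|G|$ and
$k=|S|$. The multiplicity always lies between $1$ and $\log k+1$, and the main
result of~\cite{BJR} is that random sets approach both extremes.
\begin{enumerate}
\item[(a)] If $n/k\to\infty$ and $n=k^{1+o(1)}$, then almost all $k$-subsets
of any group of order $n$ have multiplicity $(1-o(1))\log k$. This remains true
if the elements are drawn from any prescribed set $H\subseteq G$ with
$|H|/k\to\infty$ \cite[Theorems 4.1 and 4.7]{BJR}.
\item[(b)] If $k$ is fixed and $n\to\infty$, or if $n$ grows fast enough with
$k$, then almost all $k$-subsets of $\bbZ_n$ have multiplicity $1+o(1)$
\cite[Corollary 7.3 and Remark 4.2]{BJR}.
\end{enumerate}
In~\cite{BJR}, statement (a) is derived from Janson's inequality. Statement (b)
is derived from a theorem of Schmidt, which is proved in an appendix through a
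discrete form of Kronecker's theorem; this in turn needs Fourier analysis and,
for composite $n$, estimates for Ramanujan sums.

We shall prove both statements, and Schmidt's theorem, without any of these
tools. For (a), we bound the probability that a random set meets every member
of a family by looking at a smallest member and using induction. For (b), where
the saving is much larger, we construct no covering of the group at all. We
take a minimum covering, observe that no part of it can be replaced by
something smaller, and average. No result from the literature is assumed.
Related ideas are credited in the remarks; we know \cite{Newman}
and~\cite{Schmidt} only through the account of them in~\cite{BJR}.

Section~\ref{Sfinite} contains the exchange argument, which is valid in every
finite group. We prove (a) in Section~\ref{Srandom}, Schmidt's theorem in
Section~\ref{Sabelian}, and (b) in Section~\ref{Scyclic}.

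\section{$G$ finite}\label{Sfinite}

Let us first recall why
\begin{equation}\label{range}
 1\le\kappa(S,G)\le\log k+1.
\end{equation}
The lower bound holds because $|TS|\le|T|k$. For the upper bound we use the
standard argument, essentially Newman's. Select each $z\in G$ independently
with probability $(\log k)/k$. A given point lies in none of the selected
translates $zS$ with probability $(1-(\log k)/k)^k\le1/k$. Adding one translate
for each such point gives a covering of expected size at most
$(n/k)(\log k+1)$.

The next lemma says that a saving in one part of the group forces a
proportional saving in the whole group.

\begin{lemma}\label{Lexchange}
Let $S$, $A$ and $B$ be non-empty subsets of a group $G$ of order $n$. If
$AS\subseteq BS$, then $\tau(S,G)\le n|B|/|A|$.
\end{lemma}

\begin{proof}
Let $T$ be a smallest set with $TS=G$. For every $g\in G$ we have
$gAS\subseteq gBS$, so $T':=(T\setminus gA)\cup gB$ also satisfies $T'S=G$.
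Since $|T'|\ge|T|$, it follows that $|T\cap gA|\le|B|$. Each element of $T$
lies in $gA$ for exactly $|A|$ values of $g$, so summing over $g$ gives
$|T||A|\le n|B|$.
\end{proof}

\begin{remark}
Both steps have counterparts in discrete geometry. Fejes T\'oth, Kuperberg and
Kuperberg~\cite{FKK} call a covering \emph{completely reduced} if no finite set
of its members can be replaced by fewer, and they combine local replacement
with averaging over translates to bound the densities of Euclidean coverings.
Lemma~\ref{Lexchange} is a finite form of this principle. Our contribution is
the observation, in Section~\ref{Sabelian}, that it implies Schmidt's theorem.
\end{remark}

\section{Random $S$, arbitrary $G$}\label{Srandom}

We now prove (a), in the following form.

\begin{theorem}\label{Tbad}
Fix $0<\gamma<\delta<1$, and let $h=h(k)$ and $n=n(k)$ satisfy $h/k\to\infty$
and $h\le n\le k^{1+\gamma}$. Let $G$ be a group of order $n$, let
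$H\subseteq G$ have $h$ elements, and let $S$ be a uniformly random $k$-subset
of $H$. Then, uniformly in $G$ and $H$,
\[
 \Pr\bigl(\kappa(S,G)>(1-\delta)\log k\bigr)\to1
 \qquad\text{as }k\to\infty.
\]
\end{theorem}

Theorem 4.7 of~\cite{BJR} is the case $\gamma=\delta/7$, and Theorem 4.1 there
follows on taking $H=G$ and $n=\lfloor k\log k\rfloor$. As in~\cite{BJR}, we
use convexity and a union bound over the possible sets of translates. The
difference lies in the estimate for a single set of translates, which comes
from the next lemma. Families of sets may have repeated members.

\begin{lemma}\label{Lhit}
Let $\cA$ be a finite family of subsets of a finite set $H$, with no point in
more than $t\ge1$ members. Let $R\subseteq H$ omit each point independently
with probability $q\in(0,1)$, and put $\mu:=\sum_{A\in\cA}q^{|A|}$. Then
\[
 \Pr(R\text{ meets every member of }\cA)\le e^{-\mu/t}.
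\]
\end{lemma}

\begin{proof}
We use induction on the number of members. The claim is trivial if $\cA$ is
empty or has an empty member. Otherwise, let $\{y_1,\dots,y_a\}$ be a
\emph{smallest} member. The event that $R$ meets it has probability $1-q^a$,
and is the disjoint union of the events
\[
 F_j:=\{y_1,\dots,y_{j-1}\notin R,\ y_j\in R\},\qquad 1\le j\le a.
\]
Form $\cA_j$ by deleting from $\cA$ the members that contain $y_j$. This
deletes at least one member and at most $t$, each contributing at most $q^a$ to
$\mu$. By induction, $R$ meets every member of $\cA_j$ with probability at most
$e^{q^a-\mu/t}$. Conditioning on $F_j$ cannot increase this probability: the
point $y_j$ is irrelevant to $\cA_j$, and removing $y_1,\dots,y_{j-1}$ from $R$
cannot help. Hence $R$ meets every member of $\cA$ with probability at most
\[
 \sum_{j=1}^a\Pr(F_j)\,e^{q^a-\mu/t}
 =(1-q^a)e^{q^a}e^{-\mu/t}\le e^{-\mu/t}.\qedhere
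\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tbad}]
Put $p:=k/h$; we may assume that $p<1$. Let $1\le c\le k$ and
$t:=\lfloor cn/k\rfloor$, so that $1\le t\le n$. Then $\kappa(S,G)\le c$ if and
only if $TS=G$ for some $t$-element set $T$.

Fix a $t$-element set $T$, and let $R$ contain each point of $H$ independently
with probability $p$. We have $TR=G$ if and only if $R$ meets each of the $n$
sets $A_x:=H\cap T^{-1}x$, $x\in G$. Every point of $H$ lies in exactly $t$ of
these sets, so their average size is $th/n\le c/p$. By convexity and the
inequality $\log(1-p)\ge-p/(1-p)$,
\[
 \sum_{x\in G}(1-p)^{|A_x|}\ge n(1-p)^{c/p}\ge ne^{-c/(1-p)}.
\]
As $n/t\ge k/c$, Lemma~\ref{Lhit} gives
$\Pr(TR=G)\le\exp\bigl(-(k/c)e^{-c/(1-p)}\bigr)$.

Conditioned on $|R|=k$, the set $R$ has the distribution of $S$. Since $k=hp$
is the most likely of the $h+1$ values of $|R|$, this conditioning multiplies
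probabilities by at most $h+1\le n^2$. There are at most $n^t$ choices for $T$,
and $t+2\le3cn/k$, so
\begin{equation}\label{main}
 \Pr\bigl(\kappa(S,G)\le c\bigr)
 \le\exp\Bigl(\frac{3cn}{k}\log n-\frac kc\,e^{-c/(1-p)}\Bigr).
\end{equation}
Take $c=(1-\delta)\log k$. The first term in the exponent is at most
$k^{\gamma+o(1)}$ and, since $p\to0$, the second is $k^{\delta-o(1)}$. Thus the
bound tends to $0$.
\end{proof}

The same inequality yields the finer worst-case estimate
of~\cite[Theorem 4.5]{BJR}.

\begin{corollary}\label{Cworst}
Let $G$ be any group of order $\lfloor k\log k\rfloor$. As $k\to\infty$, all
but a fraction $o(1)$ of the $k$-subsets $S$ of $G$ satisfy
\[
 \log k-4\log\log k-3<\kappa(S,G)\le\log k+1.
\]
\end{corollary}

\begin{proof}
The upper bound is \eqref{range}. For the lower bound, use \eqref{main} with
$H=G$ and $c=\log k-4\log\log k-3$. Here $p\sim1/\log k$, so
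$c/(1-p)=c+1+o(1)$, and the exponent is $(3-e^2+o(1))(\log k)^3\to-\infty$.
\end{proof}

\begin{remark}
For sets of equal size, Lemma~\ref{Lhit} follows from Newman's
lemma~\cite[Lemma 1]{Newman}. It is noted in~\cite[Remark 4.3]{BJR} that his
lemma handles $H=G$, but that his argument does not appear to extend to
general $H$, where the sets $A_x$ have different sizes. Another short route for
$H=G$ is to pass to $n/t^2$ pairwise disjoint sets $A_x$, as Alon, Bukh and
Sudakov~\cite[proof of Theorem 1.2]{ABS} do in constructing universal sets. In
that special case we claim no real saving in length. The point of
Lemma~\ref{Lhit} is that unequal sizes cost nothing extra, provided one always
inspects a smallest set. The inequality itself is not new, since it also
follows from Finner's generalization of H\"older's inequality~\cite{Finner};
see \cite{GLSS,PRW} for bounds of this kind.
\end{remark}

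\section{$G$ Abelian}\label{Sabelian}

From now on we write groups additively. Schmidt~\cite{Schmidt} showed that a
subset of $\bbZ_n$ is nearly efficient unless its elements satisfy a linear
equation with small coefficients. We prove an explicit version for all finite
Abelian groups.

Let $S=\{x_1,\dots,x_k\}$ with $k\ge2$, and let $L$ be a positive integer. An
\emph{$L$-relation} is a vector $a\in\bbZ^{k-1}$ with $0<\max_i|a_i|<L$ and
\begin{equation}\label{rel}
 \sum_{i=1}^{k-1}a_i(x_i-x_k)=0.
\end{equation}

\begin{theorem}\label{Tgood}
Let $S=\{x_1,\dots,x_k\}$ be a $k$-subset of a finite Abelian group $G$, with
$k\ge2$. If there is no $L$-relation, then
\[
 \kappa(S,G)\le(1+2/L)^{k-1}<e^{2k/L}.
\]
\end{theorem}

\begin{proof}
Translating $S$, we may assume that $x_k=0$. Let $e_1,\dots,e_{k-1}$ be the
standard basis of $\bbZ^{k-1}$, let $e_k:=0$, and let
$\varphi:\bbZ^{k-1}\to G$ be the homomorphism with $\varphi(e_i)=x_i$. Consider
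the boxes
\[
 P:=\{0,\dots,L-1\}^{k-1},\qquad Q:=\{-1,\dots,L\}^{k-1}.
\]
Give $a\in\bbZ^{k-1}$ the colour $\sum_i ia_i$ modulo $k$, and let $Q_0$ be
the smallest of the $k$ colour classes of $Q$.

Let $a\in P$ and $1\le j\le k$. The $k$ points $a+e_j-e_i$, $1\le i\le k$, lie
in $Q$ and have distinct colours, so one of them lies in $Q_0$. Applying
$\varphi$, we get $\varphi(a)+x_j\in\varphi(Q_0)+S$. Thus
\[
 \varphi(P)+S\subseteq\varphi(Q_0)+S.
\]
As there is no $L$-relation, $\varphi$ is injective on $P$, so
$|\varphi(P)|=L^{k-1}$, while $|\varphi(Q_0)|\le(L+2)^{k-1}/k$. By
Lemma~\ref{Lexchange}, $\tau(S,G)\le(n/k)(1+2/L)^{k-1}$.
\end{proof}

For $G=\bbZ_n$, the following is Schmidt's theorem as stated
in~\cite[Theorem 7.1]{BJR}, where the constant is not specified.

\begin{corollary}\label{CSchmidt}
Let $k\ge2$, $\eps>0$ and $C:=k\lceil2k/\log(1+\eps)\rceil$. If a $k$-subset
$S=\{x_1,\dots,x_k\}$ of a finite Abelian group $G$ has
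$\kappa(S,G)\ge1+\eps$, then $\sum_{i=1}^ka_ix_i=0$ for some integers $a_i$
with $\sum_{i=1}^ka_i=0$ and $0<\max_i|a_i|\le C$.
\end{corollary}

\begin{proof}
For $L=C/k$ we have $e^{2k/L}\le1+\eps$, so by Theorem~\ref{Tgood} there is an
$L$-relation $(a_1,\dots,a_{k-1})$. Put $a_k:=-(a_1+\dots+a_{k-1})$.
\end{proof}

\begin{remark}
The colouring is classical: it is the checksum used by Varshamov and
Tenengolts~\cite{VT} and, with another modulus, by Golomb and Welch~\cite{GW}.
Each colour class gives a tiling of $\bbZ^{k-1}$ by translates of
$\{e_1,\dots,e_k\}$. The idea of carrying a tiling over, approximately, to a
space on which the lattice acts almost freely is familiar from Rokhlin's lemma
in ergodic theory. With Lemma~\ref{Lexchange} there is no need to fill most of
$G$ with disjoint boxes; a single box is enough.
\end{remark}

\section{$G=\bbZ_n$}\label{Scyclic}

To prove (b), it remains to see that a random set is unlikely to have an
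$L$-relation. This is a union bound, as in~\cite[Corollary 7.3]{BJR}, but
Theorem~\ref{Tgood} lets us say how fast $k$ may grow.

\begin{theorem}\label{Trandom}
Let $k=k(n)\ge1$ satisfy $n^{1/k}/k\to\infty$ as $n\to\infty$, and let $S$ be a
uniformly random $k$-subset of $\bbZ_n$. Then $\kappa(S,\bbZ_n)\to1$ in
probability. In particular, this holds for every fixed $k$.
\end{theorem}

\begin{proof}
A singleton has multiplicity $1$, so let $k\ge2$. Put $\omega:=n^{1/k}/k$ and
$L:=\lceil k\sqrt\omega\,\rceil$. We may assume that $\omega\ge2$, so that
$n\ge2k$ and $L\le2k\sqrt\omega$. List $S$ in a uniformly random order as
$x_1,\dots,x_k$.

Fix $a\in\bbZ^{k-1}$ with $0<\max_i|a_i|<L$, and choose $j$ with $a_j\ne0$.
Given the other elements, $x_j$ is uniformly distributed on $n-k+1>n/2$ values,
of which at most $\gcd(a_j,n)<L$ satisfy \eqref{rel}. So $a$ is an $L$-relation
with probability at most $2L/n$. There are fewer than $(2L)^{k-1}$ vectors $a$,
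so an $L$-relation exists with probability at most
\[
 \frac{(2L)^k}{n}\le\Bigl(\frac4{\sqrt\omega}\Bigr)^k\to0.
\]
If there is none, then $1\le\kappa(S,\bbZ_n)<e^{2/\sqrt\omega}$ by
Theorem~\ref{Tgood}, and the last expression tends to $1$.
\end{proof}

\begin{remark}
The versions for $\bbZ$ \cite[Theorem 7.2 and Corollary 7.5]{BJR} follow just
as they do in that paper. Here $\kappa(S,\bbZ)$ is $|S|$ times the infimum of
the densities of sets $T$ with $T+S=\bbZ$. A covering of $\bbZ_n$ lifts to a
periodic covering of $\bbZ$, so $\kappa(S,\bbZ)\le\kappa(S,\bbZ_n)$ whenever
$n>\max S-\min S$. Hence Theorem~\ref{Trandom} also holds for coverings of
$\bbZ$ by a random $k$-subset of $\{1,\dots,n\}$. Corollary~\ref{CSchmidt} holds
for $G=\bbZ$ as well: apply it in $\bbZ_n$ with $n>C\sum_i|x_i|$, so that the
resulting congruence is an equality.
\end{remark}

Question 7.4 of~\cite{BJR} asks where the transition from (a) to (b) takes
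place in $\bbZ_n$. Theorem~\ref{Trandom} shows that it is complete once
$n\ge k^{(1+\eta)k}$, for any fixed $\eta>0$. Our arguments leave a wide gap
below this, and do not decide the following special case.

\begin{question}
Is there a sequence $n=n(k)$ with $n/k\to\infty$ and $\log n=o(k)$ for which
the multiplicity of a random $k$-subset of $\bbZ_n$ tends to $1$ in
probability?
\end{question}

\end{document}
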